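\documentclass[12pt,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dom}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\Ip}{I_{x^\perp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{A Short Construction of Martingale and Pathwise Solutions to the Stochastic Zakharov-Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of the theorems of Glatt-Holtz, Temam and Wang on the Zakharov-Kuznetsov equation with multiplicative noise in a bounded domain: martingale solutions exist globally in dimensions two and three, and pathwise solutions exist and are unique in dimension two. The approximate solution is the function that minimizes a convex functional among those with $n$ given moments. One application of It\^o's formula then yields both the $L^2$ bound and the smoothing estimate, so no parabolic regularization is needed. The noise coefficient is only required to be Lipschitz in $L^2$.
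\end{abstract}

{\noindent\small\bf Keywords: Zakharov-Kuznetsov equation, multiplicative noise, Kato smoothing, nonlinear Galerkin method.}

\section{Introduction}

The subject of this article is the Zakharov-Kuznetsov (ZK) equation with a state dependent random force,
\begin{equation}\label{zk}
du+(\Delta u_x+cu_x+uu_x)\,dt=f\,dt+\sigma(u)\,dW,
\end{equation}
in the box $\dom=(0,1)\times(-\pi/2,\pi/2)^d$, $d=1,2$, whose points are written $(x,x^\perp)$.

Without noise, \eqref{zk} is a model for ion-acoustic waves in a magnetized plasma \cite{ZK} and a multidimensional form of the Korteweg-de Vries (KdV) equation. Its weak solutions in domains with boundary were studied in \cite{ST}, \cite{STW} and \cite{F}, among others.

The stochastic problem in $\dom$ was solved by Glatt-Holtz, Temam and Wang \cite{GTW}. They obtained global martingale solutions for $d=1,2$, and unique global pathwise solutions for $d=1$. Their proof, the only one we know of, has two layers. A fourth order parabolic equation with extra boundary conditions is first solved by the Galerkin method. The regularization is then removed by a second compactness argument, in which the trace of $u_x$ at $x=1$ has to be followed to the limit. Uniqueness requires a further regularized linear problem and a stochastic Gronwall lemma. Layered approximations are still used for related equations; see \cite{TTY} for the stochastic KdV equation.

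Here we prove both theorems, under weaker hypotheses, from one finite dimensional approximation and one a priori estimate. No result of \cite{GTW} is used.

The main new point is the approximation. Two multipliers are needed for \eqref{zk}: $u$, which controls the $L^2$ norm $|u|$, and $(1+x)u$, which gains a derivative by Kato's argument \cite{K}. The usual Galerkin scheme admits only the first (see \cite[Remark 3.2]{GTW}). A Galerkin scheme in a weighted inner product admits only the second, and the resulting cubic term restricts the estimate to short times, as in the work of Dutta, Koley and Risebro on KdV \cite{DKR}. We merge the two multipliers into one, the gradient of the convex functional
\begin{equation}\label{Phi}
\Phi(u)=\frac16\,(1+|u|^2)^3+\frac12\int_\dom x\,u^2 .
\end{equation}
The cubic term is controlled by the smoothing term and by $\Phi$ itself, so Gronwall's lemma applies on any time interval. To make $\Phi'(u)$ an admissible test function, we recover $u$ from its first $n$ moments by minimizing $\Phi$. This device is borrowed from the entropy-based moment closures of kinetic theory (Levermore \cite{L}; see also \cite{AFH}). We have not seen it used to obtain Kato smoothing.

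The other ingredients are known ideas. The condition $u_x|_{x=1}=0$ is encoded in test functions that satisfy the adjoint boundary conditions, as in Faminskii's definition of weak solutions \cite{F} and in the dual Petrov-Galerkin method \cite{Sh}, \cite{GS}. Thus no trace has to pass to the limit. The limit is identified through its quadratic and cross variations, following \cite{BO} and \cite{HS}. For uniqueness we keep the weight $1+x$ of \cite{STW} and \cite{GTW}. We justify the energy inequality one transverse mode at a time with the resolvent of $d^3/dx^3$, and close it with the exponential factor of Schmalfuss \cite{Sc}. The last step is the argument of Gy\"ongy and Krylov \cite{GK}.

Section \ref{s2} contains the hypotheses and the weak formulation. The approximation is built and estimated in Section \ref{s3}. The two theorems are stated and proved in Section \ref{s4}. The Appendix contains an elementary lemma on the resolvent and the textbook facts that we use.

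\section{Stochastic ZK equation}\label{s2}

Let $I=(0,1)$ and $\Ip=(-\pi/2,\pi/2)^d$, so that $\dom=I\times\Ip$. We write $\nabla^\perp$ and $\Delta^\perp$ for the gradient and the Laplacian in $x^\perp$. The constants $c\in\mathbb R$ and $T>0$ are arbitrary. The boundary conditions for \eqref{zk} are
\begin{equation}\label{bc}
u=0\ \text{ on }\partial\dom,\qquad u_x\big|_{x=1}=0 .
\end{equation}
We put $H=L^2(\dom)$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and $V=H^1_0(\dom)$, with norm $|\nabla u|$. For $u\in V$ we have the classical inequalities
\begin{equation}\label{sob}
\|u\|_{L^3}^3\le C|u|^{3/2}|\nabla u|^{3/2},\qquad
\sup_{x}\int_{\Ip}u^2\,dx^\perp\le 2|u|\,|u_x|,
\end{equation}
\begin{equation}\label{lady}
\|u\|_{L^4}^2\le C|u|\,|\nabla u|\qquad\text{if } d=1 .
\end{equation}

\subsection{Stochastic framework}

A stochastic basis $\mathcal S=(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P,\{W_i\}_{i\ge1})$ is a probability space with a complete right-continuous filtration and a sequence of independent $\mathcal F_t$-Brownian motions. Given a Hilbert space $\mathfrak U$ with orthonormal basis $\{e_i\}$, we write $W=\sum_iW_ie_i$. The Hilbert-Schmidt operators from $\mathfrak U$ to $H$ form the space $L_2(\mathfrak U,H)$, and $\|\cdot\|$ without subscript denotes a Hilbert-Schmidt norm. Stochastic integrals are those of \cite{DZ}.

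\subsection{Hypotheses on $\sigma$, $f$ and $u_0$}

We assume that $\sigma:[0,T]\times H\to L_2(\mathfrak U,H)$ is measurable in $t$ and that
\begin{equation}\label{sig}
\|\sigma(t,u)\|\le C(1+|u|),\qquad \|\sigma(t,u)-\sigma(t,v)\|\le C|u-v| .
\end{equation}
If these hold only for a.e.\ $t$, we set $\sigma=0$ at the remaining times. The argument $t$ of $\sigma$ will be omitted. The force is deterministic, with
\begin{equation}\label{f}
f\in L^6(0,T;H).
\end{equation}
When a basis is given, the initial datum satisfies
\begin{equation}\label{u0}
u_0\in L^6(\Omega;H),\qquad u_0\text{ is $\mathcal F_0$-measurable}.
\end{equation}

\begin{rem}
All of these conditions are among those of \cite{GTW}. That paper also assumes that $\sigma$ has linear growth on $\Xi_1=\{u\in H^2\cap H^1_0:\ u_x|_{x=1}=0\}$. For pathwise solutions it assumes, in addition, that $\sigma$ is Lipschitz from $H$ to $L_2(\mathfrak U,\Xi_1)$, and it has $7$ in place of $6$ in \eqref{f} and \eqref{u0}. We do not need these further conditions.
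\end{rem}

\subsection{Definition of solutions and weak formulation}

We use the notion of solution of \cite[Definitions 4.1 and 4.2]{GTW}. Put
\[
\mathcal E(u)=\|u\|^6_{L^\infty(0,T;H)}+\|u\|^2_{L^2(0,T;V)} .
\]

\begin{deff}\label{def}
A process $u$ on a basis $\mathcal S$ is \emph{admissible} if it is $H$-valued and adapted, its paths are a.s.\ weakly continuous, and $\E\,\mathcal E(u)<\infty$. It is a \emph{solution} of \eqref{zk}, \eqref{bc} if moreover, a.s.\ and for all $t\in[0,T]$,
\begin{equation}\label{dist}
u(t)+\int_0^t(\Delta u_x+cu_x+uu_x-f)\,ds=u(0)+\int_0^t\sigma(u)\,dW\quad\text{in }\mathcal D'(\dom),
\end{equation}
and $u_x|_{x=1}=0$ in the sense explained below.

A \emph{martingale solution} with initial law $\mu_0$ is a basis together with a solution on it such that $u(0)$ has law $\mu_0$. A \emph{pathwise solution} is a solution on a prescribed basis with $u(0)=u_0$.
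\end{deff}

The trace is defined as in \cite[Lemma 4.5]{GTW}. Let $u$ be admissible and satisfy \eqref{dist}. Put $U(t)=\int_0^tu\,ds$ and $Y=H^{-2}(\Ip)$, and note that $L^1(\Ip)\subset Y$. Then
\begin{equation}\label{Uxxx}
U_{xxx}=u(0)-u-\Delta^\perp U_x-cU_x+\int_0^t(f-uu_x)\,ds+\int_0^t\sigma(u)\,dW .
\end{equation}
The norm of the right side in $L^1(I;Y)$ is at most
\[
C\Big(1+\sup_t|u|\Big)\Big(1+\int_0^T|u_x|\,ds\Big)+C\sup_t\Big|\int_0^t\sigma(u)\,dW\Big|,
\]
a random variable in $L^{3/2}(\Omega)$. Hence $U(t)\in W^{3,1}(I;Y)\subset C^2([0,1];Y)$ for every $t$, and $u_x=\partial_tU_x$ is continuous in $x\in[0,1]$ with values in $L^{3/2}(\Omega;H^{-1}(0,T;Y))$. Its value at $x=1$ is the trace $u_x|_{x=1}=\partial_t(U_x|_{x=1})$.

We now introduce the test functions. Let
\[
D=\{\psi\in H^3(I)\cap H^1_0(I):\psi'(1)=0\},\qquad
D_*=\{\psi\in H^3(I)\cap H^1_0(I):\psi'(0)=0\}.
\]
Let $\T$ be the linear span of the products $\psi(x)\eta(x^\perp)$ with $\psi\in D_*$ and $\eta\in H^2(\Ip)\cap H^1_0(\Ip)$, normed by $\|\phi\|_\T=\|\phi_x\|_{L^\infty}+|\Delta\phi_x|$. This space is separable, and it is continuously and densely embedded in $H$. It is stable under multiplication by smooth functions of $x\in[0,1]$. For $u\in H$ and $\phi\in\T$ put
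\[
b(t,u,\phi)=(u,\Delta\phi_x+c\phi_x)+\tfrac12(u^2,\phi_x)+(f(t),\phi).
\]
Then $b$ is Lipschitz in $u$ on bounded subsets of $H$, uniformly in $t$, and
\begin{equation}\label{bb}
|b(t,u,\phi)|\le C\|\phi\|_\T\,(1+|u|^2+|f(t)|).
\end{equation}

\begin{lem}\label{weaklem}
An admissible process $u$ is a solution if and only if, for every $\phi\in\T$, a.s.\ and for all $t$,
\begin{equation}\label{weak}
(u(t),\phi)=(u(0),\phi)+\int_0^tb(s,u,\phi)\,ds+\int_0^t(\phi,\sigma(u)\,dW).
\end{equation}
It suffices to check \eqref{weak} on a dense subset of $\T$.
\end{lem}

\begin{proof}
Let $\mathcal R_t(\phi)$ be the left side of \eqref{weak} minus the right side, the last term being read as $(\phi,\int_0^t\sigma(u)\,dW)$. Almost surely $\mathcal R_t(\phi)$ is continuous in $t$ and in $\phi\in\T$. This gives the last assertion, and shows that the null set can be chosen independently of $\phi$.

Products of functions in $C_c^\infty(I)$ and $C_c^\infty(\Ip)$ lie in $\T$ and span a dense subspace of $\mathcal D(\dom)$. So \eqref{weak} implies \eqref{dist}, and we may assume \eqref{dist} in both directions. Pair \eqref{Uxxx} with $\psi\eta$, where $\psi\in D_*$ and $\eta\in C_c^\infty(\Ip)$, and integrate by parts. As $U$ and $\psi$ vanish at $x=0,1$ and $\psi'(0)=0$, only one boundary term remains:
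\[
\mathcal R_t(\psi\eta)=\psi'(1)\,\big\langle U_x(t)|_{x=1},\eta\big\rangle .
\]
If \eqref{weak} holds, the choice $\psi=x^2(1-x)$ gives $U_x|_{x=1}=0$, hence $u_x|_{x=1}=0$.

Conversely, if $u_x|_{x=1}=0$, the continuous function $t\mapsto\mathcal R_t(\psi\eta)$ is constant, hence equal to $\mathcal R_0(\psi\eta)=0$. This extends to all $\eta\in H^2\cap H^1_0$ by density in the $H^1_0$ norm. Indeed $u\in L^2(0,T;V)$, so that $(u,\Delta^\perp\phi_x)=-(\nabla^\perp u,\nabla^\perp\phi_x)$ and $u^2\in L^1(0,T;H)$.
\end{proof}

\section{Approximate stochastic ZK equation}\label{s3}

In this section $d=1$ or $2$, and we fix a basis $\mathcal S$ and a datum $u_0$ satisfying \eqref{u0}. By the Gram-Schmidt process, choose an orthonormal basis $\{\phi_j\}$ of $H$ that lies in $\T$ and spans a dense subspace of $\T$. Let $P_n$ be the orthogonal projector of $H$ onto $H_n=\operatorname{span}(\phi_1,\dots,\phi_n)$.

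\subsection{Definition of the approximate solutions}

Write $r=1+|u|^2$. The functional \eqref{Phi} is a polynomial on $H$, with
\[
\Phi'(u)=(r^2+x)\,u,\qquad \Phi''(u)(h,h)=((r^2+x)h,h)+4r\,(u,h)^2 .
\]
Therefore
\begin{equation}\label{Phib}
\tfrac16r^3\le\Phi(u)\le r^3,\qquad |\Phi'(u)|\le2r^{5/2},\qquad |h|^2\le\Phi''(u)(h,h)\le6r^2|h|^2 .
\end{equation}
In particular $\Phi$ is strictly convex and coercive. For $m\in H_n$ it thus has a unique minimizer $Q_n(m)$ on the closed affine space $\{u\in H:P_nu=m\}$. Put $\Phi_n(m)=\Phi(Q_n(m))$.

\begin{lem}\label{min}
The maps $Q_n:H_n\to H$ and $\Phi_n$ are smooth. If $u=Q_n(m)$, then $\Phi'(u)\in H_n$, $u\in\T$, and
\begin{equation}\label{env}
\Phi_n'(m)=\Phi'(u),\qquad \Phi_n''(m)(P_nh,P_nh)\le\Phi''(u)(h,h)\quad\text{for all }h\in H .
\end{equation}
\end{lem}

\begin{proof}
The minimizer is $u=m+z$, where $z$ is the unique solution in $H_n^\perp$ of $(1-P_n)\Phi'(m+z)=0$. Thus $\Phi'(u)\in H_n$, and $u=\Phi'(u)/(r^2+x)\in\T$. By \eqref{Phib}, the derivative of this equation with respect to $z$ is coercive on $H_n^\perp$, hence invertible. The implicit function theorem shows that $Q_n$ is smooth.

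The function $h\mapsto\Phi(u+h)-\Phi_n(m+P_nh)$ is nonnegative on $H$ and vanishes at $0$. There its first derivative is zero and its second derivative is nonnegative, which is \eqref{env}.
\end{proof}

Our approximation is $u^n=Q_n(m^n)$, where $m^n$ solves the equation in $H_n$
\begin{equation}\label{sde}
dm^n=\sum_{j\le n}b(t,Q_n(m^n),\phi_j)\,\phi_j\,dt+P_n\sigma(Q_n(m^n))\,dW,\qquad m^n(0)=P_nu_0 .
\end{equation}
The coefficients are locally Lipschitz, so there is a unique solution up to a possible explosion time (Section \ref{tools}). Since $P_nu^n=m^n$,
\begin{equation}\label{exact}
u^n\text{ satisfies \eqref{weak}, and }(u^n(0),\phi)=(u_0,\phi),\quad\text{for every }\phi\in H_n .
\end{equation}
By minimality, $\Phi(u^n(0))\le\Phi(u_0)$.

\subsection{Estimate independent of $n$}

\begin{lem}\label{kato}
For $u\in\T$ we have $b(t,u,\Phi'(u))\le-\frac14|\nabla u|^2+C\Phi(u)+|f(t)|^6$.
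\end{lem}

\begin{proof}
We have $\Phi'(u)=\rho u$ with $\rho=r^2+x$, so $\rho>0$ and $\rho_x=1$. Since $u=0$ on $\partial\dom$ and $u_x=0$ at $x=0$, integration by parts gives
\begin{align*}
(u,(\rho u)_{xxx})&=-(u_x,\rho u_{xx}+2u_x)=-\tfrac32|u_x|^2-\tfrac12\int_{\Ip}(\rho u_x^2)\big|_{x=1}\,dx^\perp,\\
(u,\Delta^\perp(\rho u)_x)&=-(\nabla^\perp u,(\rho\nabla^\perp u)_x)=-\tfrac12|\nabla^\perp u|^2,\\
(u,(\rho u)_x)&=\tfrac12|u|^2,\qquad (u^2,(\rho u)_x)=\tfrac23\int_\dom u^3 .
\end{align*}
Hence
\[
b(t,u,\Phi'(u))\le-\tfrac12|\nabla u|^2+\tfrac c2|u|^2+\tfrac13\|u\|_{L^3}^3+|f|\,|\Phi'(u)| .
\]
By \eqref{sob}, \eqref{Phib} and Young's inequality, the last two terms are at most $\frac14|\nabla u|^2+C|u|^6$ and $|f|^6+Cr^3$ respectively. Finally $r^3\le6\Phi(u)$.
\end{proof}

\begin{prop}\label{est}
The solution of \eqref{sde} exists on $[0,T]$, and $\sup_n\E\,\mathcal E(u^n)<\infty$.
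\end{prop}

\begin{proof}
Apply the finite dimensional It\^o formula to $\Phi_n(m^n)=\Phi(u^n)$. By Lemma \ref{min}, the first order terms are $b(t,u^n,\Phi'(u^n))\,dt$ and $dM=(\Phi'(u^n),\sigma(u^n)\,dW)$. By \eqref{env}, \eqref{Phib} and \eqref{sig}, the second order term is at most $3r^2\|\sigma(u^n)\|^2dt\le C\Phi(u^n)\,dt$, and $d\langle M\rangle\le C\Phi(u^n)^2dt$. Lemma \ref{kato} now gives, before explosion,
\begin{equation}\label{ito}
\Phi(u^n(t))+\frac14\int_0^t|\nabla u^n|^2ds\le\Phi(u_0)+\int_0^t\big(C\Phi(u^n)+|f|^6\big)\,ds+M_t .
\end{equation}
Let $\tau_R=T\wedge\inf\{t:|m^n(t)|\ge R\}$ and $X_t=\sup_{s\le t\wedge\tau_R}\Phi(u^n(s))$. Then $X_T$ is integrable, being at most $\Phi(u_0)+\max_{|m|\le R}\Phi_n(m)$. By the Burkholder-Davis-Gundy inequality,
\[
\E\sup_{s\le t\wedge\tau_R}|M_s|\le C\,\E\Big(X_t\int_0^tX_s\,ds\Big)^{1/2}\le\frac12\,\E X_t+C\int_0^t\E X_s\,ds .
\]
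So \eqref{ito} and Gronwall's lemma bound $\E X_T$, and then $\E\int_0^{\tau_R}|\nabla u^n|^2ds$, independently of $n$ and $R$. Since $|m^n|^6\le|u^n|^6\le6\Phi(u^n)$, there is no explosion, and we let $R\to\infty$.
\end{proof}

\section{Passage to the limit as $n\to\infty$}\label{s4}

\subsection{Martingale solutions in dimensions 2 and 3}

The first result contains \cite[Theorem 4.1]{GTW}.

\begin{thm}\label{thm1}
Let $d=1$ or $2$, and assume \eqref{sig} and \eqref{f}. For every probability measure $\mu_0$ on $H$ with $\int|u|^6\,d\mu_0(u)<\infty$, the problem \eqref{zk}, \eqref{bc} has a martingale solution on $[0,T]$ with initial law $\mu_0$.
\end{thm}

We show that the laws of the $u^n$ are tight and that their limit points are solutions. We treat pairs of approximations, so that the same argument serves in Section \ref{path}.

\subsubsection{Compactness}

Let $\mathcal X_u$ be the set of $u\in L^2(0,T;H)$ for which every coordinate $(u,\phi_j)$ has a continuous version on $[0,T]$. We always use these versions. Convergence in $\mathcal X_u$ means convergence in $L^2(0,T;H)$ together with uniform convergence of each coordinate. Then $\mathcal X_u$ is a closed subspace of $L^2(0,T;H)\times C([0,T])^{\mathbb N}$, hence a Polish space, and $\mathcal E:\mathcal X_u\to[0,\infty]$ is lower semicontinuous. If $\mathcal E(u)<\infty$, the series $u(t)=\sum_j(u(t),\phi_j)\phi_j$ converges for every $t$ and defines a bounded, weakly continuous version of $u$.

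\begin{lem}\label{tight}
The laws of the $u^n$ are tight on $\mathcal X_u$.
\end{lem}

\begin{proof}
For $n\ge j$ we have $(u^n(0),\phi_j)=(u_0,\phi_j)$. Moreover \eqref{exact}, \eqref{bb} and the Burkholder-Davis-Gundy inequality give
\[
\E\,|(u^n(t)-u^n(s),\phi_j)|^3\le C_j\,|t-s|^{3/2}\big(1+\E\,\mathcal E(u^n)\big).
\]
By Proposition \ref{est} and Kolmogorov's criterion, each sequence $\{(u^n,\phi_j)\}_n$ is tight on $C([0,T])$; the finitely many $n<j$ do not matter. Given $\delta>0$, we can therefore find $R$ and compact sets $\mathcal K_j\subset C([0,T])$ such that each $u^n$ belongs with probability at least $1-\delta$ to
\[
\mathcal K=\{u\in\mathcal X_u:\ \mathcal E(u)\le R,\ (u,\phi_j)\in\mathcal K_j\text{ for all }j\}.
\]
This closed set is compact. Indeed, any sequence in $\mathcal K$ has a subsequence along which every coordinate converges uniformly. On $\mathcal K$ we also have $\int_0^T|(1-P_N)u|^2dt\le R\,\|1-P_N\|^2_{V\to H}$, which tends to $0$ as $N\to\infty$ because $V\subset H$ is compact.
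\end{proof}

\subsubsection{Identification of the limit}

We regard $W=\{W_i\}$ as a random element of $\mathcal X_W=C([0,T])^{\mathbb N}$. Let $\tilde u,\tilde v,\tilde W$ be the three projections of $\mathcal X=\mathcal X_u\times\mathcal X_u\times\mathcal X_W$.

\begin{prop}\label{limit}
Let $n_l,n_l'\to\infty$. A subsequence of the laws of $Z_l=(u^{n_l},u^{n'_l},W)$ converges weakly to a probability $\tilde{\mathbb P}$ on $\mathcal X$. Let $\{\tilde{\mathcal F}_t\}$ be the usual augmentation of the filtration generated by the processes $(\tilde u,\phi_j)$, $(\tilde v,\phi_j)$, $\tilde W_i$. Then $\tilde{\mathbb P}$, $\{\tilde{\mathcal F}_t\}$ and $\tilde W$ form a stochastic basis on which $\tilde u$ and $\tilde v$ are solutions. Moreover $\tilde u(0)=\tilde v(0)$ a.s., and this variable has the law of $u_0$.
\end{prop}

\begin{proof}
The subsequence exists by Lemma \ref{tight} and Prokhorov's theorem. By Proposition \ref{est} and the lower semicontinuity of $\mathcal E$, the processes $\tilde u$ and $\tilde v$ are admissible. The assertion on the initial values follows from \eqref{exact}.

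Fix $\phi\in\bigcup_nH_n$ and a finite sum $\xi=\sum_i\xi_ie_i$. For each $t$ define the functions on $\mathcal X$
\[
M_t=(\tilde u(t)-\tilde u(0),\phi)-\int_0^tb(s,\tilde u,\phi)\,ds,\qquad N_t=M_t+\sum_i\xi_i\tilde W_i(t),
\]
\[
q_t=\int_0^t|\sigma(\tilde u)^*\phi+\xi|^2_{\mathfrak U}\,ds .
\]
They are continuous on $\mathcal X$, because $\phi_x$ is bounded and $\sigma$ is Lipschitz. For large $l$, \eqref{exact} says that
\[
N_t(Z_l)=\int_0^t(\sigma(u^{n_l})^*\phi+\xi,\,dW)_{\mathfrak U}.
\]
This is a martingale with quadratic variation $q_t(Z_l)$, and $\E\,|N_t(Z_l)|^6+\E\,q_t(Z_l)^3\le C$ by Proposition \ref{est}.

Let $s<t$, and let $G$ be a bounded continuous function of finitely many values of the generating processes at times $\le s$. The continuous functions
\[
(N_t-N_s)\,G\qquad\text{and}\qquad(N_t^2-q_t-N_s^2+q_s)\,G
\]
have mean zero under the law of $Z_l$, and their third moments are bounded in $l$. So they have mean zero under $\tilde{\mathbb P}$. Thus $N$ is a continuous square integrable $\tilde{\mathcal F}_t$-martingale with $\langle N\rangle=q$. (The augmentation does not affect this, by continuity of the paths.)

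Taking $\phi=0$, we see from L\'evy's theorem that the $\tilde W_i$ are independent $\tilde{\mathcal F}_t$-Brownian motions. Taking $\xi=0$ and $\xi=e_i$, we get
\[
\langle M\rangle_t=\int_0^t|\sigma(\tilde u)^*\phi|_{\mathfrak U}^2\,ds,\qquad
\langle M,\tilde W_i\rangle_t=\int_0^t(\sigma(\tilde u)^*\phi,e_i)_{\mathfrak U}\,ds .
\]
Hence $M'=\int_0^\cdot(\phi,\sigma(\tilde u)\,d\tilde W)$ satisfies $\langle M'\rangle=\langle M,M'\rangle=\langle M\rangle$. So $\langle M-M'\rangle=0$ and $M=M'$, which is \eqref{weak}. By Lemma \ref{weaklem}, $\tilde u$ is a solution. The same argument applies to $\tilde v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take any basis that carries an $\mathcal F_0$-measurable $u_0$ with law $\mu_0$, and apply Proposition \ref{limit} with $n_l=n_l'=l$.
\end{proof}

\subsection{Pathwise solutions in dimension 2 ($d=1$)}\label{path}

The second result contains \cite[Theorem 4.2]{GTW}.

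\begin{thm}\label{thm2}
Let $d=1$, let $\mathcal S$ be a stochastic basis, and assume \eqref{sig}, \eqref{f} and \eqref{u0}. Then the problem \eqref{zk}, \eqref{bc} has a pathwise solution on $[0,T]$ with $u(0)=u_0$. It is unique in the sense of Proposition \ref{uniq}.
\end{thm}

\subsubsection{Pathwise uniqueness}

\begin{prop}\label{uniq}
Let $d=1$, and let $u,v$ be solutions on the same basis. Then, almost surely on $\Omega_0=\{u(0)=v(0)\}$, we have $u(t)=v(t)$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Put $w=u-v$, $z=u+v$, $h=\sigma(u)-\sigma(v)$ and $\rho=1+x$. With a constant $\kappa>0$ to be chosen, let
\[
\gamma=\kappa\,(1+\|z\|_{L^4}^4),\qquad \theta(t)=\mathbf 1_{\Omega_0}\exp\Big(-\int_0^t\gamma\,ds\Big).
\]
By \eqref{lady}, $\gamma$ is a.s.\ integrable in time. So $\theta>0$ on $\Omega_0$, and $\int_0^T\theta\gamma\,ds\le1$.

\medskip\noindent\emph{(i) The equation of one transverse mode.}
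Write $y=x^\perp$, and let $\eta_k=\sqrt{2/\pi}\,\sin k(y+\pi/2)$, $k\ge1$. For a function $F$ on $\dom$ put $F_k(x)=\int F\eta_k\,dy$, and define the operator $h_k$ by $h_k\xi=(h\xi)_k$. The subscript $I$ refers to $L^2(I)$. By Lemma \ref{weaklem} with $\phi=\psi\eta_k$,
\begin{equation}\label{mode}
d(w_k,\psi)_I=\big[(w_k,\psi''')_I+(g_k,\psi)_I\big]\,dt+(\psi,h_k\,dW)_I,\qquad\psi\in D_*,
\end{equation}
where
\[
g_k=(k^2-c)\,w_k'-(uu_x-vv_x)_k=(k^2-c)\,w_k'-\tfrac12(zw)_k' .
\]
The Cauchy-Schwarz inequality in $y$ and \eqref{sob} give $|(uu_x)_k|_I\le C|u|^{1/2}|u_x|^{3/2}$, and likewise for $v$. Since $\frac16+\frac1{12}+\frac34=1$, H\"older's inequality and admissibility yield
\begin{equation}\label{dominate}
\E\Big[\big(1+\sup_t|w|\big)\int_0^T|g_k|_I\,ds\Big]<\infty .
\end{equation}

\medskip\noindent\emph{(ii) The energy inequality for one mode.}
Let $J_\epsilon$ be the resolvent of Lemma \ref{res}, and put $w^\epsilon=J_\epsilon w_k\in D$. Taking $\psi=J_\epsilon^*\chi$ in \eqref{mode}, with $\chi\in L^2(I)$ arbitrary, we obtain the equation in $L^2(I)$
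\[
dw^\epsilon=\big[-(w^\epsilon)'''+J_\epsilon g_k\big]\,dt+J_\epsilon h_k\,dW .
\]
Its drift is a.s.\ integrable in time, by \eqref{dominate} and because $(w^\epsilon)'''=(w_k-w^\epsilon)/\epsilon$. So we may apply It\^o's formula to $\theta\,(\rho w^\epsilon,w^\epsilon)_I$. The initial term vanishes. The stochastic integral has mean zero, since $\E\sup_t|w|^4<\infty$. Using \eqref{odeid} and $1\le\rho\le2$, we find
\[
\E\,\theta(t)|w^\epsilon(t)|_I^2+\E\int_0^t\theta\big(3|(w^\epsilon)'|_I^2+\gamma|w^\epsilon|_I^2\big)\,ds
\le2\,\E\int_0^t\theta\big((J_\epsilon g_k,\rho w^\epsilon)_I+\|h_k\|^2\big)\,ds .
\]
As $\epsilon\to0$, $w^\epsilon\to w_k$ in $L^2(I)$ for each $t$, and hence $|w_k'|_I\le\liminf|(w^\epsilon)'|_I$. We use Fatou's lemma on the left, and dominated convergence with \eqref{dominate} on the right. The inequality therefore holds with $w_k$ and $g_k$ in place of $w^\epsilon$ and $J_\epsilon g_k$.

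Poincar\'e's inequality gives $|(\rho w_k)'|_I\le3|w_k'|_I$. Hence
\[
2(g_k,\rho w_k)_I=(c-k^2)|w_k|_I^2+((zw)_k,(\rho w_k)')_I\le(c-k^2)|w_k|_I^2+2|w_k'|_I^2+2|(zw)_k|_I^2,
\]
and we arrive at
\begin{multline*}
\E\,\theta(t)|w_k(t)|_I^2+\E\int_0^t\theta\big(|w_k'|_I^2+k^2|w_k|_I^2+\gamma|w_k|_I^2\big)\,ds\\
\le\E\int_0^t\theta\big(|c|\,|w_k|_I^2+2\|h_k\|^2+2|(zw)_k|_I^2\big)\,ds .
\end{multline*}

\medskip\noindent\emph{(iii) Summation over the modes.}
All the terms are nonnegative. Summing over $k$, with Parseval's identity and \eqref{sig}, we get
\begin{equation}\label{sum}
\E\,\theta(t)|w(t)|^2+\E\int_0^t\theta\big(|\nabla w|^2+\gamma|w|^2\big)\,ds\le\E\int_0^t\theta\big(C|w|^2+2|zw|^2\big)\,ds,
\end{equation}
where $C$ does not depend on $\kappa$. By \eqref{lady},
\[
2|zw|^2\le C\|z\|_{L^4}^2|w|\,|\nabla w|\le|\nabla w|^2+C\|z\|_{L^4}^4|w|^2 .
\]
So for $\kappa$ large, the right side of \eqref{sum} is at most the second term on the left. That term is finite, because $w$ is admissible and $\int_0^T\theta\gamma\,ds\le1$. Thus $\E\,\theta(t)|w(t)|^2=0$ for every $t$. The weak continuity of the paths completes the proof.
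\end{proof}

\subsubsection{Convergence on the original basis}

\begin{proof}[Proof of Theorem \ref{thm2}]
We argue as in \cite{GK}. Let $\operatorname{dist}$ be a bounded complete metric for $\mathcal X_u$. For any $n_l,n_l'\to\infty$, Propositions \ref{limit} and \ref{uniq} give, along a subsequence,
\[
\E\operatorname{dist}(u^{n_l},u^{n_l'})\to\tilde\E\operatorname{dist}(\tilde u,\tilde v)=0 .
\]
So $\{u^n\}$ is Cauchy in probability, and it converges in probability to some $u$ in $\mathcal X_u$. The coordinates of $u$ are adapted, and $\E\,\mathcal E(u)<\infty$ by Fatou's lemma. Hence $u$ is admissible, and $u(0)=u_0$ by \eqref{exact}.

By \eqref{sig}, $\int_0^T\|\sigma(u^n)-\sigma(u)\|^2ds\to0$ in probability, so the stochastic integrals in \eqref{exact} converge in probability. The other terms are continuous on $\mathcal X_u$. Thus $u$ satisfies \eqref{weak} for all $\phi\in\bigcup_nH_n$, and it is a solution by Lemma \ref{weaklem}.
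\end{proof}

\begin{rem}
Suppose that $f$ and $\sigma$ are given on $[0,\infty)$ and satisfy the hypotheses on each bounded interval. Then the same proofs give solutions on $[0,\infty)$, with convergence on every $[0,T]$ in the definition of $\mathcal X$.

The proofs also cover periodic conditions in $x^\perp$. One regards $\Ip$ as a torus and takes for $\eta_k$ the trigonometric basis, with its eigenvalues in place of $k^2$. Inequalities \eqref{sob} and \eqref{lady} remain true because $u=0$ at $x=0,1$.
\end{rem}

\section{Appendix}

\subsection{The resolvent of the third derivative}

For $v\in D$ and $\rho=1$ or $\rho=1+x$, integration by parts gives
\begin{equation}\label{odeid}
(v''',\rho v)_I=\tfrac32\rho'\,|v'|_I^2+\tfrac12v'(0)^2 .
\end{equation}

\begin{lem}\label{res}
For $\epsilon>0$ and $g\in L^2(I)$, the equation $v+\epsilon v'''=g$ has a unique solution $v=J_\epsilon g$ in $D$. The operators $J_\epsilon$ are contractions of $L^2(I)$, and they converge strongly to the identity as $\epsilon\to0$. The adjoint $J_\epsilon^*$ maps $L^2(I)$ into $D_*$, and
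\[
(g,(J_\epsilon^*\chi)''')_I=-((J_\epsilon g)''',\chi)_I\qquad\text{for all }g,\chi\in L^2(I).
\]
\end{lem}

\begin{proof}
By \eqref{odeid} with $\rho=1$, any solution in $D$ satisfies $|v|_I\le|g|_I$. This gives uniqueness. It also gives existence, since $D$ imposes three linear conditions on the three-dimensional affine space of solutions of the differential equation. For $g\in D$ we have $g-J_\epsilon g=\epsilon J_\epsilon g'''\to0$, and $D$ is dense, so $J_\epsilon$ tends strongly to the identity.

By the reflection $x\mapsto1-x$, the equation $\psi-\epsilon\psi'''=\chi$ has a solution $\psi\in D_*$. Since $(v''',\psi)_I=-(v,\psi''')_I$ for $v\in D$, we have $\psi=J_\epsilon^*\chi$. Finally,
\[
\epsilon\,(g,\psi''')_I=(g,\psi-\chi)_I=(J_\epsilon g-g,\chi)_I=-\epsilon\,((J_\epsilon g)''',\chi)_I .\qedhere
\]
\end{proof}

\subsection{Classical probability tools}\label{tools}

Besides Prokhorov's theorem and It\^o's formula in a Hilbert space, we have used the following textbook facts; see \cite{DZ} and \cite{KS}.

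\begin{enumerate}
\item[(a)] \emph{Local solvability.} Let $a:[0,T]\times\mathbb R^n\to\mathbb R^n$ and $\beta:[0,T]\times\mathbb R^n\to L_2(\mathfrak U,\mathbb R^n)$ be measurable in $t$, and Lipschitz on bounded subsets of $\mathbb R^n$ uniformly in $t$. Suppose that $a(\cdot,0)$ is integrable and $\beta(\cdot,0)$ is bounded. For any $\mathcal F_0$-measurable initial value, $dm=a(t,m)\,dt+\beta(t,m)\,dW$ has a unique continuous adapted solution, defined until time $T$ or until $|m|$ becomes unbounded.

\item[(b)] \emph{Burkholder-Davis-Gundy inequality.} For $p\ge1$ and a continuous local martingale $M$ with $M_0=0$, one has $\E\sup_{s\le t}|M_s|^p\le C_p\,\E\langle M\rangle_t^{p/2}$.

\item[(c)] \emph{Kolmogorov's criterion.} Continuous real processes $X^n$ have tight laws on $C([0,T])$ if the $X^n(0)$ are bounded in $L^1(\Omega)$ and $\E|X^n(t)-X^n(s)|^3\le C|t-s|^{3/2}$.

\item[(d)] \emph{L\'evy's theorem.} Continuous $\mathcal F_t$-martingales $W_i$ with $W_i(0)=0$ and $\langle W_i,W_j\rangle_t=\delta_{ij}t$ are independent $\mathcal F_t$-Brownian motions.
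\end{enumerate}

\end{document}
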